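\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\calB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Boundedness in a planar forager--exploiter system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent This article concerns the forager--exploiter model
\begin{align*}
 u_t&=\Delta u-\chi\na\cdot(u\na w)\\
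 v_t&=\Delta v-\xi\na\cdot(v\na u)\\
 w_t&=d\Delta w-\lambda(u+v)w-\mu w+r
\end{align*}
with no-flux boundary conditions in a smoothly bounded domain $\Om\subset\R^2$. We show that for $d>1$ its classical solutions are global and bounded, however large the initial data, the taxis coefficients and the bounded supply $r$ may be. If the supply dies out, they converge to a constant state. For arbitrary $d>0$, we show that a solution remains bounded as long as its first component does. Both results rest on a growth lemma for planar parabolic equations with large drifts in a scale-invariant class.\\
\textbf{Math Subject Classification (2020):} 35K51, 35A01, 35B45, 35B40, 92C17
\end{abstract}

\section{Introduction}
Looking for food is tiring. Looking for somebody who has found food may be less so, and in many groups of animals both strategies occur side by side: in mixed flocks of seabirds, shearwaters search for prey, while kittiwakes search for shearwaters. Tania et al.\ \cite{tania} proposed a model for this interaction and observed that it can produce oscillating patterns.

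Let us first explain its three equations. The foragers, of density $u$, move randomly and toward higher concentrations $w$ of a nutrient:
\[
 u_t=\underbrace{\Delta u}_{\text{diffusion}}\ \underbrace{-\chi\na\cdot(u\na w)}_{\text{search for food}}.
\]
The exploiters, of density $v$, do not sense the nutrient and orient themselves by the foragers instead:
\[
 v_t=\underbrace{\Delta v}_{\text{diffusion}}\ \underbrace{-\xi\na\cdot(v\na u)}_{\text{search for foragers}}.
\]
The nutrient diffuses, is eaten by both groups, decays and is replenished:
\[
 w_t=\underbrace{d\Delta w}_{\text{diffusion}}\ \underbrace{-\lambda(u+v)w}_{\text{consumption}}\ \underbrace{-\mu w+r}_{\text{decay and supply}}.
\]
Here $d$ is the diffusivity of the nutrient relative to that of the animals. In a closed habitat $\Om$ we thus arrive at
\begin{equation}\label{sys}
\begin{aligned}
 u_t&=\Delta u-\chi\na\cdot(u\na w)&&\text{in }\Om\times(0,\infty),\\
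 v_t&=\Delta v-\xi\na\cdot(v\na u)&&\text{in }\Om\times(0,\infty),\\
 w_t&=d\Delta w-\lambda(u+v)w-\mu w+r&&\text{in }\Om\times(0,\infty),\\
 \partial_\nu u&=\partial_\nu v=\partial_\nu w=0&&\text{on }\partial\Om\times(0,\infty),\\
 (u,v,w)(\cdot,0)&=(u_0,v_0,w_0)&&\text{in }\Om.
\end{aligned}
\end{equation}
We suppose that
\begin{equation}\label{par}
 d,\chi,\xi,\lambda>0,\quad \mu\ge0,\quad 0\le r\in C^1(\Ombar\times[0,\infty))\cap L^\infty(\Om\times(0,\infty)),\quad r\equiv0\text{ if }\mu=0,
\end{equation}
and that
\begin{equation}\label{init}
 u_0,v_0,w_0\in W^{1,\infty}(\Om)\text{ are nonnegative},\qquad u_0\not\equiv0.
\end{equation}

For $v\equiv0$ and $\mu=0$, this is the chemotaxis-consumption system surveyed in \cite{survey}. It possesses an energy functional, which yields global classical solutions in two dimensions \cite{TW12}. Shi, Wang and Yang have recently obtained such solutions in every dimension \cite{SWY2} (see also \cite{SWY1}), by combining a localized version of this energy with the effect of consumption on small scales. The cancellation behind the energy is lost once a second consumer is present. Moreover, the signal $u$ followed by this consumer obeys no maximum principle.

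For the full system, Tao and Winkler \cite{TW19} proved global boundedness in one dimension. In higher dimensions, Winkler \cite{W19} constructed generalized solutions under a smallness condition on the nutrient, and Wang and Wang \cite{WW} found classical solutions for small data or weak taxis. Other results concern modified models. These include volume filling \cite{liu}, saturated taxis \cite{CT}, a parabolic-elliptic simplification \cite{CCJ2}, and superlinear death terms, which in the plane lead to generalized solutions \cite{black} or, if strong enough, to classical ones \cite{WW,XMX}. Time-periodic dynamics are studied in \cite{CCJ1}. To our knowledge, there is no value of $d$ for which \eqref{sys} itself is known to have global classical solutions for all data in a planar domain.

Our aim is to prove this for every $d>1$. The first result, valid for all $d>0$, says that the exploiters cannot blow up on their own.

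\begin{theorem}\label{thm1}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, assume \eqref{par} and \eqref{init}, and let $(u,v,w)$ be the classical solution of \eqref{sys} on its maximal interval of existence $[0,\Tm)$. If $u$ is bounded in $\Om\times(0,\Tm)$, then $\Tm=\infty$, and there are $\gamma\in(0,1)$ and $C>0$ with
\begin{equation}\label{holder}
 \|u(\cdot,t)\|_{C^{1+\gamma}(\Ombar)}+\|v(\cdot,t)\|_{C^{1+\gamma}(\Ombar)}+\|w(\cdot,t)\|_{C^{1+\gamma}(\Ombar)}\le C\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

Our main result is that this hypothesis always holds if the nutrient diffuses faster than the foragers.

\begin{theorem}\label{thm2}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, assume \eqref{par} and \eqref{init}, and let $d>1$. Then \eqref{sys} has a global classical solution, unique in the class of Lemma \ref{locex}. It is bounded in $\Om\times(0,\infty)$ and satisfies \eqref{holder}. If in addition $\int_t^{t+1}\io r\to0$ as $t\to\infty$, then
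\[
 u(\cdot,t)\to\frac1{|\Om|}\io u_0,\qquad v(\cdot,t)\to\frac1{|\Om|}\io v_0,\qquad w(\cdot,t)\to0\qquad\text{in }C^1(\Ombar).
\]
\end{theorem}

We do not decide whether $u$ can be unbounded if $d\le1$, a range that includes the value $d=1$ used in much of the literature. The condition $d>1$ enters only in \eqref{variance} below.

Part of our argument resembles Lankeit's proof of eventual smoothness in a chemotaxis-fluid system \cite[Sections 3.2 and 3.3]{L}, which builds on \cite{W17}. Since the signal is consumed, the total consumption and the integral of its squared gradient are finite. They are therefore small on late time intervals, and there an $L^p$ estimate that requires smallness becomes available. Here the role of late time intervals is played by small parabolic scales around a fixed point. The same two quantities are summable over these scales (Lemmata \ref{fewbad} and \ref{summable}). Thus a perturbative estimate applies on all but boundedly many of them (Lemma \ref{onestep}), and this leads to a bound for $u$ (Lemma \ref{ubd}). The usefulness of faster diffusion of the consumed component is familiar from the kernel comparison of Martin and Pierre for reaction-diffusion systems \cite{MP}.

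The obstacle is that a drift which is small in the mean on one scale may be large on much finer scales, where it could trap mass or carry it over long distances. We exclude this by a growth lemma (Proposition \ref{growth}) in the spirit of Krylov and Safonov \cite{KS}, whose proof starts from Moser's logarithmic estimate \cite{moser}. It requires neither smallness of the drift nor a condition on its divergence as in \cite{NU}. Applied to the second equation, it also gives Theorem \ref{thm1}, to which Section \ref{sec2} is devoted. Theorem \ref{thm2} is proved in Section \ref{sec3}.

\textbf{Notation.} For $x\in\Ombar$, $t\in\R$ and $R\ge0$ we put $\Om_R(x):=\{y\in\Ombar;\ |y-x|\le R\}$ and $Q_R(x,t):=\Om_R(x)\times[t-R^2,t]$. For $R\le1$, $|\Om_R(x)|$ is comparable to $R^2$. A property holds ``on half of $Q$'' if it holds on a subset of measure at least $\frac12|Q|$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $G(s,x,y)=G(s,y,x)$ for the kernel of the Neumann heat semigroup $e^{s\Delta}$. Positive constants $c,C$ may change from line to line.

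\section{An extensibility criterion}\label{sec2}

\subsection{Local existence and basic properties}
From now on $\Om$ and data satisfying \eqref{par} and \eqref{init} are fixed.

\begin{lemma}\label{locex}
There are $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{sys} whose components belong to $C^0([0,\Tm);W^{1,4}(\Om))\cap C^{2,1}(\Ombar\times(0,\Tm))$, such that the solution is unbounded in $W^{1,4}(\Om)$ if $\Tm<\infty$. It is nonnegative, and with some $M>0$
\begin{equation}\label{basic}
 \io u(t)=\io u_0,\qquad \io v(t)=\io v_0,\qquad w(t)\le M\qquad\text{for all }t\in(0,\Tm).
\end{equation}
\end{lemma}
\begin{proof}
The diffusion matrix is triangular with positive diagonal, so Amann's theory \cite[Section 14]{amann} applies (cf.\ \cite{TW19,WW}). The remaining assertions follow by comparison and integration, with $M\ge\|w_0\|_\infty$ chosen such that $r\le\mu M$.
\end{proof}

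We set $\tau:=\frac1{10}\min\{1,\Tm\}$. Constants in estimates for the solution may depend on the data and on $\tau$, but not on the points, times and radii under consideration. The following facts on the heat equation will be used throughout.

\begin{lemma}\label{heat}
i) Let $\kappa>1$. For $x,y\in\Ombar$ and $0<s\le1+d$ we have
\begin{gather}
 cs^{-1}e^{-C|x-y|^2/s}\le G(s,x,y)\le Cs^{-1}e^{-|x-y|^2/(5s)},\label{G1}\\
 |\na_xG(s,x,y)|\le C_\kappa s^{-3/2}e^{-|x-y|^2/(4\kappa s)},\label{G2}\\
 (4\pi s)^{-1}e^{-|x-y|^2/(4s)}\le G(s,x,y)+Cs^{-1/2}e^{-|x-y|^2/(5s)}.\label{G3}
\end{gather}
ii) There is $R_0\in(0,\frac12)$ such that for $R\le R_0$ and $\vartheta\in(0,\frac12)$, every nonnegative continuous weak supersolution $\varphi$ of the heat equation in $Q_{2R}(x,t)$, with Neumann condition on $\partial\Om$, satisfies
\[
 \min_{Q_{\vartheta R}(x,t)}\varphi\ge c(\vartheta)R^{-4}\int_{t-R^2}^{t-2\vartheta^2R^2}\int_{\Om_R(x)}\varphi.
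\]
\end{lemma}
\begin{proof}
The bound $G\le C_\kappa s^{-1}e^{-|x-y|^2/(4\kappa s)}$ for all $\kappa>1$ is \cite[Theorem 3.2.9]{davies}, and the lower bound in \eqref{G1} can be found in \cite{CK}. Estimate \eqref{G2} with some large $\kappa$ is classical \cite{EI}. It follows for every $\kappa>1$ on writing $\na e^{s\Delta}=\na e^{\eps s\Delta}e^{(1-\eps)s\Delta}$ with small $\eps$.

Let $\Gamma(s,x-y)$ be the left side of \eqref{G3}. For $\zeta\in\partial\Om$ and $y\in\Om$ we have $(y-\zeta)\cdot\nu(\zeta)\le C|y-\zeta|^2$, hence $\partial_\nu\Gamma(\sigma,\zeta-y)\le C\sigma^{-1}e^{-|\zeta-y|^2/(5\sigma)}$. Completing the square in $\zeta$, we obtain
\[
 \Gamma-G=\int_0^s\!\int_{\partial\Om}G(s-\sigma,x,\zeta)\,\partial_\nu\Gamma(\sigma,\zeta-y)\,d\zeta\,d\sigma\le Ce^{-\frac{|x-y|^2}{5s}}\int_0^s\frac{\sqrt{\sigma(s-\sigma)/s}}{\sigma(s-\sigma)}\,d\sigma,
\]
which is \eqref{G3}. Part ii) is the weak Harnack inequality \cite{moser,trudinger}, applied after flattening the boundary and reflecting evenly.
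\end{proof}

\subsection{A scale-invariant class of drifts}

\begin{definition}
For $K>0$, let $\calB(K)$ be the set of all $B\in L^\infty(\Om\times\R;\R^2)$ such that
\begin{equation}\label{class}
 \int_{t-s^2}^t\int_{\Om_R(x)}|B|^2\le Ks^{3/2}R^{1/2}\qquad\text{whenever }x\in\Ombar,\ t\in\R,\ 0<s\le\min\{R,1\}.
\end{equation}
A field belongs to $\calB(K)$ on $(t_*,\Tm)$ if its product with $1_{(t_*,T)}$ belongs to $\calB(K)$ for every $T<\Tm$.
\end{definition}

This class is invariant under translation, reflection and truncation in time. No estimate below will depend on $\|B\|_{L^\infty}$.

\begin{lemma}\label{inherit}
Let $\delta\in\{1,d\}$, $A>0$ and $t_*\in\{0,\tau\}$. Suppose that $\psi$ is a classical solution of $\psi_t=\delta\Delta\psi+g-\na\cdot F$ in $\Om\times(t_*,\Tm)$ with $\partial_\nu\psi=F\cdot\nu=0$ on $\partial\Om$. If $|\psi|\le A$, $\|g(t)\|_1\le A$ and $F\in\calB(A)$ on $(t_*,\Tm)$, then $\na\psi\in\calB(K)$ on $(t_*+\tau,\Tm)$ for some $K>0$.
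\end{lemma}
\begin{proof}
By covering, it suffices to prove \eqref{class} for $s\le R\le\frac14\sqrt\tau$ and $t\in(t_*+\tau,\Tm)$. Put $\|\varphi\|^2:=\io|\varphi(y)|^2e^{-|y-x|/R}dy$. Choose $J\ge1$ with $2R\le2^Js<4R$, and for $1\le j\le J$ let
\[
 t_j:=t-4^js^2>t_*,\qquad \psi_j(t'):=\psi(t')-e^{\delta(t'-t_j)\Delta}\psi(t_j),\quad t'\in[t_j,t].
\]
Then $|\psi_j|\le2A$ and $\psi_j(t_j)=0$. Testing with $\psi_je^{-|y-x|/R}$ gives
\[
 \frac{d}{dt'}\|\psi_j\|^2+\delta\|\na\psi_j\|^2\le CR^{-2}\|\psi_j\|^2+4A^2+C\|F\|^2.
\]
By Gronwall's lemma and \eqref{class} for $F$, used with the radii $2^iR$, $i\ge2$,
\begin{equation}\label{psij}
 \sup_{[t_j,t]}\|\psi_j\|^2+\int_{t_j}^t\|\na\psi_j\|^2\le C(2^js)^{3/2}R^{1/2}.
\end{equation}
For $t'\in[t-s^2,t]$ we have $t'-t_j\ge\frac34\cdot4^js^2$ and
\[
 \psi(t')-\psi_1(t')=\sum_{j=1}^{J-1}e^{\delta(t'-t_j)\Delta}\psi_{j+1}(t_j)+e^{\delta(t'-t_J)\Delta}\psi(t_J).
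\]
According to \eqref{G2}, $\|\na e^{\sigma\Delta}\varphi\|\le C\sigma^{-1/2}\|\varphi\|$ for $\sigma\le16\delta R^2$. As $\|\psi(t_J)\|\le CR$, it follows that
\[
 \|\na(\psi-\psi_1)(t')\|\le C\sum_{j\ge1}(2^js)^{-1/4}R^{1/4}+C\le C(R/s)^{1/4}.
\]
Together with \eqref{psij} for $j=1$, this shows $\int_{t-s^2}^t\|\na\psi\|^2\le Cs^{3/2}R^{1/2}$.
\end{proof}

\begin{corollary}\label{drifts}
For some $K>0$, $\chi\na w\in\calB(K)$ on $(\tau,\Tm)$. If $u$ is bounded, then also $\xi\na u\in\calB(K')$ on $(2\tau,\Tm)$ for some $K'>0$.
\end{corollary}
\begin{proof}
By \eqref{basic}, Lemma \ref{inherit} applies to $w$ with $F=0$. Then it applies to $u$ with $g=0$ and $F=\chi u\na w$.
\end{proof}

\subsection{A growth lemma}
The equations for $u$ and $v$ are adjoint to equations of the form
\begin{equation}\label{adj}
 h_t=\Delta h+B\cdot\na h,\qquad \partial_\nu h|_{\partial\Om}=0.
\end{equation}
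A supersolution in $Q_R(x,t)$ is a continuous function with $\na h\in L^2$ that satisfies the corresponding inequality weakly, for test functions which need not vanish on $\partial\Om$. Subsolutions are defined likewise.

Fix $B\in\calB(K)$ and $\alpha\in(0,\frac12]$. We call $(h,z,R)$ \emph{admissible} if $0<R\le R_0$, $h$ is a nonnegative supersolution in $Q_{2R}(z)$, and
\[
 |\{h\ge1\}\cap Q_R(z)|\ge\alpha|Q_R(z)|.
\]
Our aim is a lower bound for
\[
 c_*:=\inf\{h(z);\ (h,z,R)\text{ is admissible}\}\in[0,1]
\]
in terms of $K$, $\alpha$ and $\Om$. Up to and including Proposition \ref{growth}, all other constants depend on these three only.

When dealing with a given admissible triple, we \emph{normalize} it to $z=(0,0)$ and $R=1$ by parabolic scaling, and keep the names $\Om$, $B$, $G$ for the rescaled objects. Then \eqref{G1} holds for $s\le4$ with unchanged constants, and $b:=1_{Q_2(0,0)}|B|^2$ satisfies
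\begin{equation}\label{b}
 \int_{-s^2}^0\io b\le2Ks^{3/2}\qquad\text{for all }s>0.
\end{equation}
We put $\Psi(\cdot,t):=\int_{-4}^te^{(t-\sigma)\Delta}b(\cdot,\sigma)\,d\sigma$ and $\vartheta:=\frac12\sqrt\alpha$.

\begin{lemma}\label{log}
For a normalized admissible triple, $h\ge e^{-C(1+\Psi)}$ in $Q_\vartheta(0,0)$. In particular, $c_*>0$.
\end{lemma}
\begin{proof}
For $\eps\in(0,1)$, the function $\varphi:=\ln(1+h/\eps)$ satisfies
\[
 \varphi_t-\Delta\varphi\ge|\na\varphi|^2+B\cdot\na\varphi\ge-|B|^2.
\]
Lemma \ref{heat} ii) therefore applies to $\varphi+\Psi$ and yields $\varphi+\Psi\ge k\ln\frac1\eps$ in $Q_\vartheta(0,0)$, with $k>0$ independent of $\eps$. Given $z'\in Q_\vartheta(0,0)$, choose $\eps:=e^{-(1+\Psi(z'))/k}$. Then $\varphi(z')\ge1$, and so $h(z')\ge\eps$. Finally, in terms of the original drift we have $\Psi\le4R_0^2\|B\|_{L^\infty}^2$, whence $c_*>0$.
\end{proof}

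The potential $\Psi$ cannot be bounded pointwise in terms of $K$. We shall instead use the unknown constant $c_*$ many times on smaller cylinders, until more than $c_*$ has been gained.

\begin{lemma}\label{iter}
Let $N\in\N$, $\rho\le R_0$, $p>0$, and let $h\ge0$ be a supersolution in $Q_{2N\rho}(z)$. If $h\ge p$ on half of $Q_\rho(z')$ for every $z'\in Q_{2(N-1)\rho}(z)$, then
\[
 h(z)\ge p\big(1-(1-c_*)^N\big)\ge\tfrac p2\min\{1,Nc_*\}.
\]
\end{lemma}
\begin{proof}
Let $m_i$ be the minimum of $h$ over $Q_{2(N-i)\rho}(z)$. If $i<N$ and $m_i<p$, then $(\frac{h-m_i}{p-m_i},z',\rho)$ is admissible for all $z'\in Q_{2(N-i-1)\rho}(z)$. Hence $(p-m_{i+1})_+\le(1-c_*)(p-m_i)_+$ for $0\le i<N$. As $m_0\ge0$ and $m_N=h(z)$, the first inequality follows. The second is due to $1-e^{-\sigma}\ge\frac12\min\{1,\sigma\}$.
\end{proof}

During a short time the drift cannot be large on all circles around the origin. This provides a thin annulus on which the gain occurs.

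\begin{lemma}\label{wall}
There are $c_1>0$ and $\rho_1\in(0,\frac\vartheta8)$ such that for every normalized admissible triple one can find $a\in(\frac\vartheta8,\frac\vartheta4)$ with
\[
 h(x,t)\ge\ell:=\min\{c_1,2c_*\}\qquad\text{if }x\in\Ombar,\ a\le|x|\le a+\rho_1,\ -\rho_1^2\le t\le0.
\]
\end{lemma}
\begin{proof}
For $N\in\N$ to be chosen, let $\rho_1:=\vartheta/(32N^5)$ and $\sigma:=4N\rho_1\le\vartheta/8$. Let $a\in(\frac\vartheta8,\frac\vartheta4)$, let $z=(x,t)$ be as in the statement, and let $z'=(x',t')\in Q_{2(N-1)\rho_1}(z)$. Then $\big||x'|-a\big|\le\sigma$, $t'\ge-\sigma^2$ and $Q_{\rho_1}(z')\subset Q_\vartheta(0,0)$.

By \eqref{G1} and $\io G=1$, the mean over $Q_{\rho_1}(z')$ of the heat kernel with pole $(y,t'')$ is at most $C(\rho_1^2+|x'-y|^2+|t'-t''|)^{-2}$, and it vanishes if $t''>t'$. With $s$ running through the numbers $2^j\rho_1\le6$, $j\ge0$, we thus have
\[
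 \frac1{|Q_{\rho_1}(z')|}\iint_{Q_{\rho_1}(z')}\Psi\le C\sum_ss^{-2}\iint_{Q_s(z')}b\le C\sum_ss^{-2}\int_{-(s+\sigma)^2}^0\int_{\{||y|-a|\le s+\sigma\}}b=:\Theta(a).
\]
Fubini's theorem and \eqref{b} give
\[
 \int_\R\Theta(a)\,da\le C\sum_ss^{-2}(s+\sigma)^{5/2}\le C\big(1+N^{5/2}\rho_1^{1/2}\big)\le C.
\]
Hence we can choose $a$ with $\Theta(a)\le C_1$, where $C_1$ is independent of $N$. Then $\Psi\le2C_1$ on half of each $Q_{\rho_1}(z')$. By Lemma \ref{log}, $h\ge p$ there, with some $p>0$ independent of $N$. We fix $N\ge4/p$ and obtain $h(z)\ge\min\{\frac p2,2c_*\}$ from Lemma \ref{iter}.
\end{proof}

Inside the annulus we exploit that in two dimensions $W^{1,2}$ only barely fails to embed into $L^\infty$.

\begin{proposition}\label{growth}
There is $c(K,\alpha)\in(0,1)$, depending only on $K$, $\alpha$ and $\Om$, such that $c_*\ge c(K,\alpha)$.
\end{proposition}
\begin{proof}
Consider a normalized admissible triple and let $\Lambda:=-\ln\min\{h,1\}$. In $Q_\vartheta(0,0)$ we have $0\le\Lambda\le C(1+\Psi)$ and
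\[
 \Lambda_t-\Delta\Lambda+\tfrac12|\na\Lambda|^2\le\tfrac12|B|^2.
\]
By \eqref{G1} and \eqref{b}, both $\sup_t\|\Psi(t)\|_1$ and $\int_{-4}^0\|\Psi(t)\|_2\,dt$ are at most $C$. Let $\zeta=\zeta(x)$ be a cutoff function supported in $\{|x|<\vartheta\}$ and equal to $1$ for $|x|\le\vartheta/2$. Testing with $\zeta^2$ gives $\int_{-\vartheta^2}^0\io\zeta^2|\na\Lambda|^2\le C$. Consequently,
\begin{equation}\label{H1}
 \int_{-\vartheta^2}^0\|\zeta\Lambda(t)\|_{W^{1,2}(\Om)}\,dt\le C_1.
\end{equation}
For nonnegative $\varphi\in W^{1,2}(\Om)$ and $\rho\le\frac12$, \eqref{G1} and the identity $\int_0^\infty\|\Delta e^{\frac s2\Delta}\varphi\|_2^2\,ds=\|\na\varphi\|_2^2$ show that
\begin{equation}\label{sqrtlog}
 \frac1{|\Om_\rho(x)|}\int_{\Om_\rho(x)}\varphi\le C\|e^{\rho^2\Delta}\varphi\|_\infty\le C\|\varphi\|_2+C\int_{\rho^2}^1s^{-\frac12}\|\Delta e^{\frac s2\Delta}\varphi\|_2\,ds\le C\sqrt{\ln\tfrac1\rho}\;\|\varphi\|_{W^{1,2}(\Om)}.
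\end{equation}

Take $a,\rho_1,\ell$ from Lemma \ref{wall}. For $N\in\N$ let $\rho:=\rho_1/\sqrt{8N}$ and $t_i:=-\rho_1^2+4i\rho^2$, so that $t_{2N}=0$. Call $i\in\{1,\dots,2N\}$ good if $(t_{i-1},t_i)$ contributes at most $C_1/N=8C_1\rho^2/\rho_1^2$ to \eqref{H1}. At least $N$ indices are good. For these and $x\in\Om_a(0)$, \eqref{sqrtlog} bounds the mean of $\Lambda$ over $Q_\rho(x,t_i)$ by $C_2\sqrt{\ln(1/\rho)}$, with $C_2$ independent of $N$. Thus
\[
 h\ge p:=\exp\Big(-2C_2\sqrt{\ln(1/\rho)}\Big)\qquad\text{on half of }Q_\rho(x,t_i).
\]
Since $Np\to\infty$ as $N\to\infty$, we can fix $N$ with $Np\ge4$.

By Lemma \ref{wall} and the comparison principle,
\[
 m(t):=\min\Big\{\ell,\ \min_{\Om_{a+\rho_1}(0)}h(\cdot,t)\Big\}
\]
is nondecreasing on $[-\rho_1^2,0]$. Suppose that $m(0)<\ell$. Then $m(t_i)=h(x_i,t_i)$ for some $x_i\in\Om_a(0)$, and $h\ge m(t_{i-1})$ in $Q_{2\rho}(x_i,t_i)$ because $2\rho\le\rho_1$. As in Lemma \ref{iter}, the definition of $c_*$ gives
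\[
 (p-m(t_i))_+\le(1-c_*)(p-m(t_{i-1}))_+\qquad\text{for every good }i.
\]
Hence $m(0)\ge p(1-(1-c_*)^N)\ge\min\{\frac p2,2c_*\}$.

Whether or not $m(0)<\ell$, we have found that $h(0,0)\ge\min\{c_1,\frac p2,2c_*\}$. Taking the infimum over all admissible triples yields $c_*\ge\min\{c_1,\frac p2,2c_*\}$. As $c_*>0$, this means $c_*\ge\min\{c_1,\frac p2\}$.
\end{proof}

We turn this into upper bounds. In the next two statements $B\in\calB(K)$, and the constants depend on $B$ only through $K$.

\begin{corollary}\label{upper}
i) Let $S\ge0$, $\rho\le R_0$, and let $g\le S$ be a subsolution in $Q_{2N\rho}(z)$. If $g\le0$ on half of $Q_\rho(z')$ for every $z'\in Q_{2(N-1)\rho}(z)$, then $g(z)\le Se^{-cN}$.

ii) Let $S\ge0$, $\rho\le R_0/2$, $t\in[0,\rho^2]$, and let $h$ solve \eqref{adj} for positive times. If $h(\cdot,0)\le a$ in $\Om_D(x)$ and $h\le a+S$ in $\Om_D(x)\times[0,t]$, then $h(x,t)\le a+CSe^{-cD/\rho}$.
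\end{corollary}
\begin{proof}
For i), apply Lemma \ref{iter} and Proposition \ref{growth} to $S-g$. For ii), extend $g:=(h-a)_+$ by zero to $\Om_D(x)\times(-\infty,0)$, and use i) with radius $\sqrt2\rho$ and $N=\lfloor D/(2\sqrt2\rho)\rfloor$. At least half of each cylinder in question lies in negative times. The case $N=0$ is trivial.
\end{proof}

\begin{lemma}\label{decay}
There are $\beta\in(0,1)$ and $C>0$ such that the following holds. If $h$ solves \eqref{adj} with Lipschitz initial data $0\le h_0\le1$ that vanish for $|x-x_0|\ge\rho$, then $h(\cdot,\tau)\le C\rho^\beta$.
\end{lemma}
\begin{proof}
Let $S(R)\le1$ be the supremum of $h$ over all points with $|x-x_0|\ge R$ or $t\ge R^2$. By Corollary \ref{upper} ii), there is $L\ge4$ such that for $\rho\le R\le R_0/4$
\begin{equation}\label{far}
 h(x,t)\le\tfrac12S(R)\qquad\text{if }|x-x_0|\ge LR,\ 0\le t\le4R^2.
\end{equation}
Choose $L'\ge L$ such that $|\Om_{L'R}(x)|\ge2\pi L^2R^2$ whenever $L'R\le R_0$. Let $\rho\le R\le R_0/L'$ and $S(R)>0$. The function
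\[
 \tilde h:=\frac2{S(R)}\min\big\{1,(tR^{-2}-1)_+\big\}\,(S(R)-h),
\]
extended by zero to negative times, is a nonnegative supersolution. For each $x\in\Ombar$, \eqref{far} shows that $(\tilde h,(x,4R^2),L'R)$ is admissible with $\alpha=L'^{-2}$. With $c:=c(K,\alpha)$ we infer that $h\le(1-\frac c2)S(R)$ for $t=4R^2$, and by comparison for all later times. In view of \eqref{far}, $S(LR)\le(1-\frac c2)S(R)$. Iteration from $R=\rho$ proves the claim.
\end{proof}

\subsection{Boundedness of $v$. Proof of Theorem \ref{thm1}}
Let $0<t_1<t_2<\Tm$, and let $h$ solve \eqref{adj} with Lipschitz initial data $h_0$ and drift $B(\cdot,\sigma)=\chi\na w(\cdot,t_2-\sigma)$ for $\sigma\in(0,t_2-t_1)$, $B=0$ otherwise. Then $\io h(t_2-t)u(t)$ is constant, so that
\begin{equation}\label{dual}
 \io h_0\,u(t_2)=\io h(t_2-t_1)\,u(t_1).
\end{equation}
The same holds for $v$, with $\xi\na u$ in place of $\chi\na w$.

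\begin{lemma}\label{vbd}
If $u$ is bounded in $\Om\times(0,\Tm)$, then so is $v$.
\end{lemma}
\begin{proof}
Corollary \ref{drifts}, Lemma \ref{decay}, \eqref{dual} and \eqref{basic} show that $\int_{\Om_\rho(x)}v(t)\le C\rho^\beta$ for all $x$, $\rho$ and $t\ge3\tau$. For these times, \eqref{G2} implies that $g:=r-\mu w-\lambda(u+v)w$ satisfies
\[
 \|\na e^{s\Delta}g(t)\|_1\le Cs^{-\frac12},\qquad\|\na e^{s\Delta}g(t)\|_\infty\le Cs^{-\frac32+\frac\beta2}\qquad(0<s\le d).
\]
Choose $p>2$ with $(1-\frac\beta2)(1-\frac1p)<\frac12$. The interpolated bound for $\|\na e^{s\Delta}g(t)\|_p$ is integrable in $s$, so Duhamel's formula gives $\|\na w(t)\|_p\le C$ for $t\ge4\tau$.

For $q\in(1,\infty)$, the map $F\mapsto\na\int_0^te^{(t-s)\Delta}\na\cdot F(s)\,ds$ is bounded on $L^q((0,1);L^p(\Om))$. This is maximal regularity \cite{HP}, combined with the boundedness of $\na(1-\Delta)^{-1/2}$ on $L^p$ and $L^{p'}$ \cite{seeley}. Applying it to the first equation on $(t-2\tau,t)$, we find
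\[
 \int_{t-\tau}^t\|\na u\|_p^q\le C(q)\qquad\text{for all }t\in[6\tau,\Tm).
\]
Let $p_1\in(2,p)$, $\theta:=\frac1{p_1}-\frac1p$ and $V(T):=\max_{\Ombar\times[0,T]}v$. For $6\tau\le t\le T<\Tm$, H\"older's inequality with large $q$ yields
\[
 \|v(t)\|_\infty\le C\|v_0\|_1+C\int_{t-\tau}^t(t-s)^{-\frac12-\frac1{p_1}}\|\na u(s)\|_p\,\|v_0\|_1^\theta\,V(T)^{1-\theta}\,ds\le C+CV(T)^{1-\theta}.
\]
Hence $V$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{vbd}, all three components are bounded. Fix $p>4$. Parabolic $L^p$ theory \cite[Chapter IV]{LSU} bounds $w$ in $W^{2,1}_p$, uniformly on time intervals of length at most $1$ that stay away from $t=0$. In particular, $\na w$ is bounded there. The same argument now applies to $u_t=\Delta u-\chi\na w\cdot\na u-\chi u\Delta w$, and afterwards to the equation for $v$. By embedding, the solution is bounded in $C^{1+\gamma}(\Ombar)$ for $t\in[\tau,\Tm)$, where $\gamma=1-\frac4p$. Lemma \ref{locex} shows that $\Tm=\infty$.
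\end{proof}

\section{Global boundedness and asymptotics}\label{sec3}
We no longer assume $u$ to be bounded. Put $R_*:=\min\{R_0/2,\sqrt\tau\}$ and
\[
 \phi_{x,\rho}(y):=\big(1+|y-x|/\rho\big)^{-3}.
\]
These weights increase with $\rho$ and satisfy
\begin{equation}\label{peetre}
 \phi_{x',\rho}\le\big(1+|x-x'|/\rho\big)^3\phi_{x,\rho}.
\end{equation}

\subsection{Consumption near a point}
Only a finite amount of nutrient can be used up near a given point. We first deduce that $\na w$ is small on most scales.

\begin{lemma}\label{fewbad}
For $\theta\in(0,\frac12]$ and $\eta>0$ there is $J\in\N$ such that for all $x\in\Ombar$, $R\le R_*$ and $t\in[\tau+R^2,\Tm)$, the inequality
\begin{equation}\label{good}
 \int_{t-\rho^2}^{t-\theta^2\rho^2}\io\phi_{x,\rho}|\na w|^2\le\eta\rho^2
\end{equation}
fails for at most $J$ of the radii $\rho=\theta^jR$, $j\ge0$.
\end{lemma}
\begin{proof}
Duhamel's formula for $(w^2)_t\le d\Delta w^2-2d|\na w|^2+2Mr$ gives
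\begin{equation}\label{budget}
 \int_{t-R^2}^t\io G(d(t-s),x,y)\,|\na w(y,s)|^2\,dy\,ds\le C.
\end{equation}
By Corollary \ref{drifts}, the region $|y-x|>L\rho$ contributes at most $CL^{-5/2}\rho^2$ to the left side of \eqref{good}. We fix $L\ge1$ such that this is at most $\frac\eta2\rho^2$. In the rest of the domain of integration, $G(d(t-s),x,y)\ge c(\theta,L)\rho^{-2}$ by \eqref{G1}. Each failure of \eqref{good} thus contributes at least $\frac\eta2c(\theta,L)$ to \eqref{budget}, and the corresponding time intervals do not overlap.
\end{proof}

We shall also need summability of the first powers of the oscillations of $w$. Fix $x_0\in\Ombar$ and $T\in(2\tau,\Tm)$, and let $\rho_k:=2^{-k}R_*$ and $t_k:=T-\rho_k^2$ for $k\ge0$. On $[t_0,T]$, the function $W:=w-(t-t_0)\|r\|_{L^\infty}$ satisfies $\na W=\na w$ and
\begin{equation}\label{W}
 W_t=d\Delta W-f,\qquad|W|\le C,\qquad f\ge0,\qquad\|f(t)\|_1\le C.
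\end{equation}
Let $M_k$ be the maximum of $W$ over $Q_{\rho_k}(x_0,T)$ if $k\ge1$, and over $\Ombar\times[t_0,T]$ if $k\le0$.

\begin{lemma}\label{summable}
Let $d_1\in(0,d)$. For $k\ge1$ put $E_k(y,t):=\rho_k^{-2}\exp\big(-\frac{|y-x_0|^2}{4d_1(T-t)}\big)$ and
\[
 \gamma_k:=\io E_k(t_{k-1})\,|W(t_{k-1})-M_k|+\int_{t_{k-1}}^{t_{k+1}}\io E_kf.
\]
Then $\sum_{k\ge1}\gamma_k\le C$, with $C$ independent of $x_0$ and $T$.
\end{lemma}
\begin{proof}
Fix $n\ge2$ with $d(1-4^{1-n})>d_1$. Let $(x_1,T_1)\in Q_{\rho_{k+n}}(x_0,T)$ be a point at which $W=M_{k+n}$, and write $G_1(y,t):=G(d(T_1-t),x_1,y)$. For $t\in[t_{k-1},t_{k+1}]$ we have $T_1-t\ge(1-4^{1-n})(T-t)$. Also, $|y-x_1|^2\le(1+\eps)|y-x_0|^2+C_\eps\rho_k^2$ for every $\eps>0$. Hence \eqref{G3} shows that for these times
\[
 E_k\le CG_1+C\rho_k^{-1}e^{-c|y-x_1|^2/\rho_k^2}.
\]
By \eqref{W}, the last term contributes at most $C\rho_k$ to $\gamma_k$. Duhamel's formula reads
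\[
 \io G_1(t_{k-1})\,(M_k-W(t_{k-1}))+\int_{t_{k-1}}^{T_1}\io G_1f=M_k-M_{k+n}.
\]
For $j\ge1$ and $|y-x_0|\le2^j\rho_k$ we have $W(y,t_{k-1})\le M_{k-j}$, so that by \eqref{G1}
\[
 \io G_1(t_{k-1})\,(W(t_{k-1})-M_k)_+\le C\sum_{j\ge1}2^{-j}(M_{k-j}-M_k).
\]
Since $|W-M_k|=M_k-W+2(W-M_k)_+$, we arrive at
\[
 \gamma_k\le C(M_k-M_{k+n})+C\sum_{j\ge1}2^{-j}(M_{k-j}-M_k)+C\rho_k.
\]
The sequence $(M_k)$ is nonincreasing and bounded. Thus $\sum_k(M_{k-j}-M_k)\le Cj$, and the claim follows.
\end{proof}

\subsection{Upper bounds for the local mass of foragers}
We first compare two scales.

\begin{lemma}\label{onestep}
There are $C_1,C_2\ge1$ such that for all $x\in\Ombar$ and $\rho\le R_*$ the following holds.

i) If $\rho'\le\rho$, $\tau\le t'\le t''<\Tm$ and $t''-t'\le\rho^2$, then
\[
 \io\phi_{x,\rho'}u(t'')\le C_1\io\phi_{x,\rho}u(t').
\]

ii) For every $\theta\in(0,\frac12]$ there is $\eta>0$, independent of $x$ and $\rho$, such that if $t\in[\tau+\rho^2,\Tm)$ and \eqref{good} holds, then
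\[
 \io\phi_{x,\theta\rho}\,u(t-\theta^2\rho^2)\le C_2\theta^{3/2}\io\phi_{x,\rho}\,u(t-\rho^2).
\]
\end{lemma}
\begin{proof}
We omit the index $x$ and use \eqref{dual} with $h_0=\phi_{\rho'}$. Then $0<h\le1$, and $B\in\calB(K)$ by Corollary \ref{drifts}. Corollary \ref{upper} ii), applied at $y$ with $D=\frac12|y-x|$, gives
\begin{equation}\label{tail}
 h(y,\sigma)\le8\phi_{\rho'}(y)+Ce^{-c|y-x|/\rho}\qquad\text{for }0\le\sigma\le\rho^2.
\end{equation}
This proves i).

For ii), let $\rho'=\theta\rho$ and $\sigma_1:=(1-\theta^2)\rho^2$. We have to show that
\begin{equation}\label{goal}
 h(y,\sigma_1)\le C_2\theta^{3/2}\phi_\rho(y)\qquad\text{for all }y\in\Ombar,
\end{equation}
with $C_2$ independent of $\theta$. By \eqref{tail}, there is $L=L(\theta)\ge1$ such that $h(y,\sigma_1)\le65\,\theta^3\phi_\rho(y)$ if $|y-x|\ge L\rho$. So let $|y-x|\le L\rho$. Young's inequality yields
\[
 (\partial_\sigma-\Delta)h^{4/3}=\tfrac43h^{1/3}B\cdot\na h-\tfrac49h^{-2/3}|\na h|^2\le|B|^2,
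\]
and therefore
\[
 h^{4/3}(\sigma)\le e^{\sigma\Delta}\phi_{\theta\rho}^{4/3}+\Phi(\sigma),\qquad\Phi(\sigma):=\int_0^\sigma e^{(\sigma-s)\Delta}|B(s)|^2\,ds.
\]
We have $\io\phi_{\theta\rho}^{4/3}\le C\theta^2\rho^2$, and $\phi_{\theta\rho}\le8\theta^3\phi_\rho$ outside $\Om_\rho(x)$. By \eqref{G1}, this implies $e^{\sigma\Delta}\phi_{\theta\rho}^{4/3}\le C\theta^2\phi_\rho^{4/3}$ for $\frac12\rho^2\le\sigma\le\rho^2$. In $Q:=Q_{\rho/2}(y,\sigma_1)$ the weight $\phi_\rho$ is comparable to $\phi_\rho(y)$. With $C_3$ independent of $\theta$, we conclude that
\[
 g:=h-C_3\theta^{3/2}\phi_\rho(y)\le0\quad\text{in }Q\setminus Z,\qquad Z:=Q\cap\{\Phi>\theta^2(1+L)^{-4}\}.
\]
Since $e^{s\Delta}\phi_\rho\le C\phi_\rho$ for $s\le\rho^2$, \eqref{good} gives $\io\phi_\rho\Phi(\sigma)\le C\eta\rho^2$ for $\sigma\le\sigma_1$. Hence $|Z|\le C(\theta)\eta\rho^4$.

With $c$ from Corollary \ref{upper} i), choose $N$ such that $e^{-cN}\le\theta^{3/2}(1+L)^{-3}$. Then choose $\eta$ so small that $Z$ fills at most half of any cylinder of radius $\rho/(4N)$. As $g\le1$, that corollary gives $g(y,\sigma_1)\le\theta^{3/2}\phi_\rho(y)$, and \eqref{goal} follows.
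\end{proof}

\begin{lemma}\label{morrey}
There is $C>0$ such that for $x\in\Ombar$, $0<\rho\le R\le R_*$ and $t\in[\tau+R^2,\Tm)$,
\[
 \io\phi_{x,\rho}\,u(t)\le C\Big(\frac\rho R\Big)^{5/4}\io\phi_{x,R}\,u(t-R^2).
\]
\end{lemma}
\begin{proof}
Fix $\theta\le\frac12$ with $C_2\theta^{1/4}\le1$, then $\eta$ from Lemma \ref{onestep} and $J$ from Lemma \ref{fewbad}. The numbers $m_j:=\io\phi_{x,\theta^jR}\,u(t-\theta^{2j}R^2)$ satisfy $m_{j+1}\le C_1m_j$ for all $j$, and $m_{j+1}\le\theta^{5/4}m_j$ with at most $J$ exceptions. Thus $m_j\le C\theta^{5j/4}m_0$. If $\theta^{j+1}R<\rho\le\theta^jR$, then $\io\phi_{x,\rho}u(t)\le C_1m_j$ by Lemma \ref{onestep} i).
\end{proof}

\subsection{Boundedness of $u$}
Because the exponent in Lemma \ref{morrey} exceeds $1$, the flux $u\na w$ can be estimated linearly in the numbers $\gamma_k$.

\begin{lemma}\label{ubd}
If $d>1$, then $u$ is bounded in $\Om\times(0,\Tm)$.
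\end{lemma}
\begin{proof}
Choose $\kappa>1$ and $d_1$ such that $d_0:=\kappa^2\frac{15d+1}{16}<d_1<d$. With the notation of Lemma \ref{summable}, let
\[
 a_k:=\io G(\rho_k^2,x_0,y)\,u(y,t_k)\,dy,\qquad U_k:=\rho_k^{-2}\io\phi_{x_0,\rho_k}u(t_k),\qquad U_k^*:=1+\max_{0\le i\le k}U_i.
\]
Then $a_k\le CU_k$ and $a_k\to u(x_0,T)$. It is therefore sufficient to bound $U_k^*$ independently of $k$, $x_0$ and $T$.

\emph{Step 1: $a_{k+1}-a_k\le C\gamma_kU_{k-1}$ for $k\ge1$.} The first equation in \eqref{sys} gives
\begin{equation}\label{incr}
 a_{k+1}-a_k=\chi\int_{t_k}^{t_{k+1}}\io u\,\na w\cdot\na_yG(T-t,x_0,y)\,dy\,dt,
\end{equation}
and by \eqref{W}
\begin{equation}\label{naw}
 \na w(t)=\na e^{d(t-t_{k-1})\Delta}\big(W(t_{k-1})-M_k\big)-\int_{t_{k-1}}^t\na e^{d(t-t')\Delta}f(t')\,dt'.
\end{equation}
For $t\in[t_k,t_{k+1}]$, $t'\in[t_{k-1},t)$ and $y'\in\Om$ we thus have to estimate
\[
 I(t;y',t'):=\io|\na_yG(T-t,x_0,y)|\,|\na_yG(d(t-t'),y,y')|\,u(y,t)\,dy.
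\]
Here $T-t\ge\frac1{16}(T-t')$, and since $d>1$,
\begin{equation}\label{variance}
 (T-t)+d(t-t')=d(T-t')-(d-1)(T-t)\le\tfrac{15d+1}{16}(T-t').
\end{equation}
We use \eqref{G2} for both kernels and split $\frac1\kappa=\frac1{\kappa^2}+\frac{\kappa-1}{\kappa^2}$ in the exponents. In view of \eqref{variance} and the inequality $\frac{|x_0-y|^2}{s_1}+\frac{|y-y'|^2}{s_2}\ge\frac{|x_0-y'|^2}{s_1+s_2}$, we obtain
\[
 I\le C\rho_k^{-3}(t-t')^{-3/2}\exp\Big(-\frac{|y'-x_0|^2}{4d_0(T-t')}\Big)\io\phi_{y',\sqrt{t-t'}}\;u(t).
\]
By Lemma \ref{morrey} with $R=\sqrt{t-t_{k-1}}\in[\rho_k,\rho_{k-1}]$, and by \eqref{peetre}, the last integral is at most
\[
 C(t-t')^{5/8}\rho_k^{3/4}\big(1+|y'-x_0|/\rho_k\big)^3U_{k-1}.
\]
The polynomial factor is absorbed on replacing $d_0$ by $d_1$, so that
\[
 I(t;y',t')\le C\rho_k^{-1/4}(t-t')^{-7/8}\,U_{k-1}\,E_k(y',t').
\]
We insert \eqref{naw} into \eqref{incr} and integrate with respect to $t$ first. As $\int_{t'}^T(t-t')^{-7/8}dt\le C\rho_k^{1/4}$, the claim of this step follows.

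\emph{Step 2: $U_k^*\le C(1+\max_{i\le k}a_i)$.} For $j\ge0$ we have
\[
 \int_{\Om_{2^j\rho_k}(x_0)}u(t_k)\le C4^j\rho_k^2U_k^*.
\]
If $j\le k$, this results from Lemma \ref{onestep} i) with $\rho'=\rho=\rho_{k-j}$, $t'=t_{k-j}$ and $t''=t_k$. If $j>k$, it results from \eqref{basic}. Using \eqref{G1} on $\Om_{2^n\rho_k}(x_0)$ and summing over dyadic annuli outside, we find
\[
 U_k\le C(n)a_k+C\sum_{j>n}2^{-3j}4^jU_k^*\le C(n)a_k+\tfrac12U_k^*
\]
for a sufficiently large fixed $n$. Taking maxima proves the claim.

\emph{Step 3.} By \eqref{basic}, $a_0,a_1\le C$. The first two steps hence give $U_k^*\le C+C\sum_{i=1}^{k-1}\gamma_iU_i^*$. From the discrete Gronwall inequality and Lemma \ref{summable} we conclude that $U_k^*\le C\exp(C\sum_i\gamma_i)\le C$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{conv}
Suppose that $\Tm=\infty$, that \eqref{holder} holds and that $\int_t^{t+1}\io r\to0$. Then $(u,v,w)(t)\to(\bar u_0,\bar v_0,0)$ in $C^1(\Ombar)$, where bars denote spatial means.
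\end{lemma}
\begin{proof}
We have $\bar w^2\io u_0\le2\io uw^2+2\|u\|_\infty\io(w-\bar w)^2$. Poincar\'e's inequality therefore gives $\io w^2\le C\io|\na w|^2+C\io uw^2$. Testing the third equation with $w$, we find
\[
 \frac d{dt}\io w^2+c\io w^2\le2M\io r.
\]
Hence $w(t)\to0$ in $L^2(\Om)$, and by \eqref{holder} and compactness also in $C^1(\Ombar)$. The same reasoning applies successively to
\[
 \frac d{dt}\io(u-\bar u_0)^2+c\io(u-\bar u_0)^2\le C\io|\na w|^2,\qquad\frac d{dt}\io(v-\bar v_0)^2+c\io(v-\bar v_0)^2\le C\io|\na u|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{ubd}, the solution from Lemma \ref{locex} satisfies the hypothesis of Theorem \ref{thm1}. It is thus global and bounded, and Lemma \ref{conv} identifies its limit.
\end{proof}

\end{document}
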